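\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem*{thmstar}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title[Classifying beta-shifts without TPO]{Classifying beta-shifts without typical periodic optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all beta-shifts on which typical periodic optimization (TPO) fails for every standard metric. They are those whose largest point is a morphic image of a sequence generated by the two Sturmian substitutions and the substitution $1\mapsto1100$, $0\mapsto10$. The orbit closure of this point then has at most $2n+O(1)$ words of length $n$, and the constant $2$ is optimal. On every other beta-shift TPO fails for at most one standard metric, and for a dense set of parameters it fails for exactly one. The same trichotomy holds for beta-transformations, so TPO can depend on the H\"older exponent.
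\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A dynamical system has \emph{typical periodic optimization (TPO)} if a typical Lipschitz function has just one maximizing measure, and this measure is carried by a periodic orbit. After the experiments of Hunt \& Ott \cite{HO} and the conjecture of Yuan \& Hunt \cite{YH}, TPO was established for expanding maps by Contreras \cite{Con}, for uniformly hyperbolic systems in \cite{HLMXZ}, and for sofic and many other shifts in \cite{HJXZ1}. Hao, Huang, Jenkinson \& Li established it for most beta-transformations (see the account in \cite[\S1.4]{HJXZ}).

Huang, Jenkinson, Xu \& Zhang \cite{HJXZ} found the first beta-shifts without TPO. They proved that TPO fails, for every standard metric, when the expansion of $1$ is a Sturmian or a tuned Sturmian sequence. In the other direction, they proved that failure of TPO forces the orbit closure of this expansion to be minimal and uniquely ergodic, with at most $\exp(C\sqrt{n\log n})$ words of length $n$. All of their examples have $n+O(1)$ words of length $n$, so their sufficient and necessary conditions are far apart.

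Here we give a condition which is both necessary and sufficient. It involves the substitutions
\[
\sL:1\mapsto10,\ 0\mapsto0,\qquad
\sR:1\mapsto1,\ 0\mapsto10,\qquad
\sT:1\mapsto1100,\ 0\mapsto10 .
\]

\begin{thmstar}
A beta-shift fails to have TPO for all of its standard metrics if and only if the expansion of $1$ is a morphic image of an aperiodic sequence generated by $\sL$, $\sR$ and $\sT$. Otherwise TPO fails for at most one standard metric. For each standard metric, the parameters at which TPO fails for that metric and no other are dense in $(1,\infty)$.
\end{thmstar}

The examples of \cite{HJXZ} use only $\sL$ and $\sR$. The simplest new one is the fixed point $110011001010\ldots$ of $\sT$, which has exactly $2n$ subwords of length $n$. For the parameters at which TPO fails for exactly one metric we obtain a structure theorem and examples, but not a complete list.

Our starting point is the sub-action constructed in \cite{HJXZ}. Several further ideas are borrowed. Shortening a cycle at a close return is a familiar device in this subject \cite{BQ,HLMXZ}. Section \ref{sec:A} combines derived sequences \cite{Dur} with an induction resembling that of Bruin \& Troubetzkoy \cite{BT} for interval translation maps. Lemma \ref{lem:strips} is a rearrangement argument in the spirit of Aubry--Mather theory \cite{ALD}. Related hierarchies of Farey words occur in the work of Allaart \& Kong \cite{AK} on beta-transformations with a hole.

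\section{Statement of results}

In this section we set up notation and state the theorems precisely.

\subsection{Notation}
Sequences are indexed from $0$ and compared lexicographically, and $\sigma$ is the shift. For $\theta\in(0,1)$ the standard metric is $d_\theta(x,y)=\theta^{\min\{i:x_i\ne y_i\}}$, and $|g|$ is the corresponding Lipschitz seminorm. Lipschitz functions on a subshift are extended to the full shift with the same seminorm. We write $S_ng$ for Birkhoff sums, and put $g[V]:=S_{|V|}g(V^\infty)$ for a word $V$.

For $\beta>1$, let $d_\beta(1)$ be the greedy and $\ba$ the quasi-greedy expansion of $1$. These coincide unless $d_\beta(1)$ ends in $0^\infty$, in which case $\beta$ is a \emph{simple beta-number}. The beta-shift is
\[
S_\beta:=\{x:\sigma^ix\le\ba\text{ for all }i\ge0\}.
\]
A sequence with infinitely many non-zero terms is some $d_\beta(1)$ if and only if it is strictly larger than all its proper shifts \cite{Par}. Let $K$ be the orbit closure of $\ba$, and let $p(n)$ be its number of words of length $n$.

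As in \cite{HJXZ}, $(S_\beta,d_\theta)$ has \emph{TPO} if the Lipschitz functions whose unique maximizing measure is periodic are dense. Put
\[
\Theta(\beta):=\{\theta\in(0,1):(S_\beta,d_\theta)\text{ does not have TPO}\}.
\]

\subsection{The classification}

\begin{defn}\label{def:LRT}
A binary sequence $\bs$ is an \emph{LRT sequence} if there are sequences $\bs_0=\bs,\bs_1,\bs_2,\ldots$, all beginning with $1$, such that $\bs_j=\chi_j(\bs_{j+1})$ with $\chi_j\in\{\sL,\sR,\sT\}$, and the \emph{directive sequence} $(\chi_j)$ is neither eventually $\sL$ nor eventually $\sR$.
\end{defn}

The LRT sequences which do not use $\sT$ are the maximal Sturmian sequences. Our main result is the following.

\begin{thmx}[\textbf{Classification}]\label{thm:A}
For $\beta>1$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Theta(\beta)$ has at least two elements;
\item[(ii)] $\Theta(\beta)=(0,1)$;
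\item[(iii)] $d_\beta(1)=\psi(\bs)$ for some LRT sequence $\bs$ and some morphism $\psi$ from binary words to words over the non-negative integers.
\end{enumerate}
\end{thmx}

So $\Theta(\beta)$ is empty, a single point, or all of $(0,1)$. The middle case does occur.

\begin{thmx}[\textbf{Dependence on the metric}]\label{thm:B}
For every $\theta\in(0,1)$, the set of $\beta$ with $\Theta(\beta)=\{\theta\}$ is dense in $(1,\infty)$.
\end{thmx}

Let $T_\beta$ be the map $t\mapsto\beta t\bmod1$ of $[0,1]$, and let $U_\beta$ be its left-continuous version. By \cite[\S1.5]{HJXZ}, $U_\beta$ has TPO in $C^{0,\gamma}([0,1])$ if and only if $\beta^{-\gamma}\notin\Theta(\beta)$. The same is true of $T_\beta$ when $\beta$ is not a simple beta-number.

\begin{corx}[\textbf{Beta-transformations}]\label{cor:C}
The upper beta-transformation $U_\beta$ fails to have TPO for every H\"older exponent $\gamma\in(0,1]$ if Theorem \ref{thm:A}(iii) holds, and for at most one exponent otherwise. For a dense set of $\beta$ it fails for exactly one exponent. The same holds for $T_\beta$, with simple beta-numbers excluded.
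\end{corx}

For the parameters of Theorem \ref{thm:A}, the subexponential bound of \cite{HJXZ} can be replaced by an optimal one.

\begin{thmx}[\textbf{Complexity}]\label{thm:D}
If $\Theta(\beta)=(0,1)$ then $p(n)\le2n+O(1)$. If $d_\beta(1)$ is the fixed point of $\sT$, then $\Theta(\beta)=(0,1)$ and $p(n)=2n$ for all $n\ge1$.
\end{thmx}

\subsection{Two-word structure}
A \emph{pair} consists of words $X,Y$ with $XY>YX$. We identify it with the morphism $\psi:1\mapsto X$, $0\mapsto Y$. Let $n$ and $r$ be the lengths of the longest common prefix and suffix of $XY$ and $YX$, and put
\[
\rho:=n+r,\qquad N:=|X|+|Y|,\qquad m:=\min\{|X|,|Y|\}.
\]
The pair is \emph{$A$-separated} if $m\ge A^2$ and some word of length at most $\rho-A\log N$ has different frequencies in $X^\infty$ and $Y^\infty$. It \emph{generates} $K$ if every point of $K$ is a shift of a concatenation of copies of $X$ and $Y$. The next theorem needs failure of TPO for one metric only.

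\begin{thmx}[\textbf{Two-word structure}]\label{thm:E}
If $\Theta(\beta)\ne\emptyset$, then for every $A$ some $A$-separated pair generates $K$.
\end{thmx}

\subsection{The proof strategy}
For a pair $(X,Y)$, a Lipschitz function assigns weights to $X$ and $Y$ which are additive up to a junction term of order $\theta^\rho$. To make TPO fail, we prescribe this term at every scale so that every departure from $\ba$ loses weight.

Theorem \ref{thm:E} is proved by a dichotomy. If $K$ has no short and very precise almost-periodic segments, then the number of return words to suitable prefixes of $\ba$ cannot increase, and an eigenvalue argument brings it down to two. Otherwise we compare $K$ with a shortest such segment.

Given a separated pair, a few inequalities show that either we can desubstitute by $\sL$, $\sR$ or $\sT$, or a certain repetition has length comparable to a quantity depending exponentially on $\theta$. This resonance cannot hold for two values of $\theta$.

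\subsection{Organisation of the paper}
Section \ref{sec:pre} concerns pairs of words, and Section \ref{sec:suff} constructs the open sets of functions. Sections \ref{sec:sub}--\ref{sec:B} prove Theorem \ref{thm:E}. Section \ref{sec:ren} proves Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:C}, and Section \ref{sec:comp} proves Theorem \ref{thm:D}.

\section{Preliminaries}\label{sec:pre}

In this section we record elementary facts about pairs and substitutions.

If the two words of a pair begin with the same letter, moving that letter to their ends gives a conjugate pair, with $n$ reduced by one. Hence $\psi(1z)$ and $\psi(0z')$ always first differ at index $n$, and $\psi$ is strictly increasing. Similarly, left-infinite concatenations ending in $X$ and in $Y$ have a fixed longest common suffix $U$, of length $r$. The map $\tilde\psi(z):=U\psi(z)$ is the morphism of a conjugate pair, whose words end in different letters and whose common prefix length is $\rho$. Define
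\begin{gather*}
\hat g(z):=S_{|\psi(z_0)|}g(\tilde\psi z),\\
J(g):=g[X]+g[Y]-g[XY],\qquad \Omega(g):=|Y|g[X]-|X|g[Y].
\end{gather*}
Both $J$ and $\Omega$ vanish on constants.

\begin{lem}\label{lem:pair}
\begin{enumerate}
\item[(i)] If $z,z'$ share their first $i\ge1$ letters, then $\hat g(z)-\hat g(z')=O(|g|\theta^{\rho+(i-1)m})$. In particular $J(g)=O(|g|\theta^\rho)$.
\item[(ii)] If $g$ depends on the first $\rho+1$ coordinates only, then $\hat g(z)$ depends on $z_0$ only.
\item[(iii)] For every word $v$ we have $|J(\ind_{[v]})|\le2\max\{|v|-\rho-1,0\}$. There is a word $v(\psi)$ of length $\rho+2$ with $J(\ind_{[v(\psi)]})=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The sequences $\tilde\psi z$ and $\tilde\psi z'$ share $|\psi(z_0\cdots z_{i-1})|+\rho$ symbols, and
\[
J(g)=\hat g(1^\infty)-\hat g((10)^\infty)+\hat g(0^\infty)-\hat g((01)^\infty).
\]
This gives everything except the last claim. For that, let $v(\psi)$ be the last letter of $\tilde\psi(1)$ followed by the first $\rho+1$ letters of $\tilde\psi(1^\infty)$.
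\end{proof}

We also use the substitutions $\sS_M:1\mapsto1(10)^M$, $0\mapsto1100$, for $M\ge2$. Passing from $\psi$ to $\psi\chi$ increases $(n,r)$ by
\begin{equation}\label{eq:incr}
(0,|Y|),\quad(|X|,0),\quad(|X|,|Y|),\quad(2|X|+|Y|,|Y|)
\end{equation}
for $\chi=\sL,\sR,\sT,\sS_M$ respectively. If $h$ depends on $\rho+1$ coordinates, then $\Omega(h)$ is multiplied by the determinant of $\chi$, which is $1,1,0,2$ respectively. Moreover
\begin{equation}\label{eq:OmT}
\Omega_{\psi\sT}(\ind_{[v(\psi)]})=N .
\end{equation}

\begin{lem}\label{lem:seq}
Let $\bs$ be as in Definition \ref{def:LRT}, with the $\sS_M$ also allowed. Then $\bs$ is uniformly recurrent and aperiodic, and $\sigma^i\bs<\bs$ for $i\ge1$.
\end{lem}

\begin{proof}
Let $\xi_j=\chi_0\cdots\chi_{j-1}$. The prefixes $\xi_j(1)$ of $\bs$ have unbounded length, and each occurs in both $\xi_i(0)$ and $\xi_i(1)$ for large $i$. This gives uniform recurrence. For each of our substitutions the block boundaries are locally determined. So if $\bs$ were periodic, the $\bs_j$ would be periodic with strictly decreasing periods, which is impossible. Finally, each substitution preserves the property of beginning with $1$ and being at least as large as every shift. So $\xi_j(1^\infty)$ has this property, and so does the limit $\bs$.
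\end{proof}

We shall use the following case of \cite[Thm.~3.1]{BSTY}: \emph{for a non-erasing morphism on two letters, an aperiodic bi-infinite sequence has at most one decomposition into images of the letters.} By compactness, if a pair generates an infinite minimal subshift, then the decomposition near any position is determined by a window of bounded length. We call this \emph{recognizability}.

\section{Failure of TPO}\label{sec:suff}

In this section we construct open sets of functions with a common non-periodic maximizing measure.

Let $d_\beta(1)=\psi(\bs)$, with $\bs$ as in Lemma \ref{lem:seq}. A greedy expansion of $1$ is not periodic, so $\psi(0)$ and $\psi(1)$ do not commute, and $\psi$ is strictly monotone. It is increasing, because $\sigma\bs<\bs$ and $\psi(\sigma\bs)<\psi(\bs)$. So $\psi$ is a pair, $\ba=\psi(\bs)$, and $K$ is infinite and minimal. Write $\psi_j=\psi\chi_0\cdots\chi_{j-1}=(X_j,Y_j)$, and attach the index $j$ to all quantities associated with this pair.

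\begin{prop}\label{prop:suff}
Let $\theta\in(0,1)$, and suppose that one of the following holds:
\begin{enumerate}
\item[(I)] $\bs$ is an LRT sequence;
\item[(II)] the directive sequence eventually alternates between $\sT$ and substitutions $\chi_j=\sS_{M_j}$, where $M_j=\lceil\theta^{-N_{j-1}}\rceil$.
\end{enumerate}
Then $\theta\in\Theta(\beta)$.
\end{prop}

\begin{proof}
We choose a small $\delta>0$, then a large index $j_0$, with $\chi_{j_0}=\sT$ in case (II), and then a large $\Lambda$. Put $m=m_{j_0}$ and $\eta_j=\theta^{\rho_j+m}$. In Steps 1--4 we have $j\ge j_0$, and implied constants depend only on $\theta$.

Choose a subsequence of the prefixes $X_i$ of $\ba$ along which the empirical measures converge, to $\mu$ say, and along which, for each $j$, the proportion of blocks $Y_j$ among the blocks $X_j,Y_j$ converges, to $\varphi_j$ say.

\emph{Step 1: the functions.}
There is a function $h$ of $\rho_{j_0}+1$ coordinates with $\Omega_{j_0}(h)>0$. Indeed, if $\sT$ is ever used, we may assume that it is used before $j_0$, and apply \eqref{eq:OmT} at its last such use. If not, then $\bs$ is Sturmian, so by recognizability some word $v$ has irrational frequency in $K$. Once $|v|\le\rho_{j_0}+1$, Lemma \ref{lem:pair}(ii) forces $\Omega_{j_0}(\ind_{[v]})\ne0$.

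Let $\kappa_j=0,-1,3,\frac74$ according as $\chi_j=\sL,\sR,\sT,\sS_{M_j}$. Consider the functions
\[
F=\Lambda h+\sum_{j\ge j_0}\kappa_j\theta^{\rho_j}\ind_{[v(\psi_j)]}+g+\text{const},\qquad|g|\le\delta,\quad\int F\,d\mu=0 .
\]
The seminorm of $F-\Lambda h$ is $O(1)$. By Lemma \ref{lem:pair}, $J_j:=J_j(F)$ satisfies
\[
|J_j-\kappa_j\theta^{\rho_j}|\le10^{-3}\theta^{\rho_j}.
\]

For a left-infinite sequence $\pi$ and a word $V$, let
\[
E(\pi,V):=S_{|V|}F(V\ba)+\sum_{i\ge1}\bigl(F(\pi_{[-i,0)}V\ba)-F(\pi_{[-i,0)}\ba)\bigr).
\]
Then $E(\pi,VV')=E(\pi,V)+E(\pi V,V')$ and $E(\cdots VV,V)=F[V]$. Suppose that $V\ba$ and $\ba$ share a prefix of length $t$, that $\pi$ and $\pi'$ share a suffix of length $t'$, and that $t+t'\ge\rho_{j_0}$. Then $h$ does not contribute to the difference below, and
\begin{equation}\label{eq:context}
E(\pi,V)-E(\pi',V)=O(\theta^{t+t'}).
\end{equation}
In particular, if $\pi$ and $V$ are concatenations of $X_j$ and $Y_j$, then $E(\pi,V)=F[V]+O(\theta^{\rho_j})$. The error is $O(\eta_j)$ if the first block of $V$ is $X_j$, or if the last blocks of $\pi$ and $V$ are both $Y_j$. Let $\pi^*$ be the left-infinite sequence which has every $Y_j$ as a suffix.

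\emph{Step 2: the weights.}
Put $b_j=F[X_j]$, $c_j=-F[Y_j]$, $\lambda_j=b_j+c_j$ and $\varepsilon_j=-F[X_jY_j]=c_j-b_j+J_j$. Step 1 gives, up to $O(\eta_j)$,
\[
(b_{j+1},c_{j+1})=
\begin{cases}
(-\varepsilon_j,\ c_j)&\chi_j=\sL,\\
(b_j,\ \varepsilon_j)&\chi_j=\sR,\\
(J_j-2\varepsilon_j,\ \varepsilon_j)&\chi_j=\sT,\\
(b_j-M_j\varepsilon_j,\ 2\varepsilon_j-J_j)&\chi_j=\sS_{M_j},
\end{cases}
\]
the first two lines being exact. Since $E(\pi^*,X_i)=o(|X_i|)$ along our subsequence,
\begin{equation}\label{eq:freq}
b_j=\varphi_j\lambda_j+O(\theta^{\rho_j}),\qquad c_j=(1-\varphi_j)\lambda_j+O(\theta^{\rho_j}).
\end{equation}
Note that $\varphi_j=\frac12$ when $\chi_j=\sT$.

We claim that $\lambda_j/\theta^{\rho_j}$ exceeds any prescribed constant, uniformly in $j$. By \eqref{eq:freq}, it suffices that $\Omega_j:=\Omega_j(F)$ be much larger than $N_j\theta^{\rho_j}$.

Consider case (I). A step $\sL$ or $\sR$ changes $\Omega_j$ by $O(N_j\theta^{\rho_j})$, while a step $\sT$ gives $\Omega_{j+1}\ge2N_j\theta^{\rho_j}$. If $i\ge j_0$ is the last use of $\sT$ before $j$, then $\rho_j-\rho_i\ge N_j/3$ by \eqref{eq:incr}. Hence $\Omega_j\ge\theta^{\rho_i}$, which suffices. If there is no such $i$, the choice of $\Lambda$ suffices.

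In case (II), the choice of $\Lambda$ deals with $j=j_0$. Let $\chi_j=\sS_{M_j}$, and write $\simeq$ for equality up to a few per cent. We have $b_j+2c_j\simeq3\theta^{\rho_{j-1}}$ and $\varphi_j\simeq\frac12$, so $b_j\simeq c_j\simeq\theta^{\rho_{j-1}}$. Since $\chi_{j+1}=\sT$, we have $b_{j+1}=c_{j+1}+O(\eta_j)$, that is, $(M_j+2)\varepsilon_j=b_j+J_j+O(\eta_j)$. As $\rho_j=\rho_{j-1}+N_{j-1}$, this gives
\begin{equation}\label{eq:res}
\varepsilon_j\simeq\theta^{\rho_j},\qquad b_{j+1}\simeq c_{j+1}\simeq\theta^{\rho_j}/4 .
\end{equation}
The claim follows.

Consequently $b_j,c_j\ge-O(\theta^{\rho_j})$ for all $j$. If $\chi_j$ is $\sT$ or $\sS_{M_j}$, then also
\begin{equation}\label{eq:TS}
\lambda_{j+1}=O(\theta^{\rho_j}),\qquad b_j=c_j+O(\theta^{\rho_j}).
\end{equation}

\emph{Step 3: prefixes.}
For a prefix $V$ of $\bs_j$, put $D_j(V)=E(\pi^*,\psi_j(V))$. We claim that
\begin{equation}\label{eq:depth}
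\begin{aligned}
D_j(V)&\le\lambda_j+O(\theta^{\rho_j}),\\
D_j(V)&\le c_j+O(\theta^{\rho_j})\quad\text{if $V1$ is a prefix of }\bs_j .
\end{aligned}
\end{equation}
This holds for the empty word. Otherwise write $V=\chi_j(V')V''$, with $V''$ a proper prefix of the next block, and use the claim for $V'$. The recursion terminates, and its errors sum geometrically.

For $\sL$, we have $\lambda_{j+1}=b_j+O(\theta^{\rho_j})$ and $c_{j+1}=c_j$. If $V''=1$, or if $V$ is followed by $1$, then $V'$ is followed by $1$. For $\sR$, we have $\lambda_{j+1}=c_j+O(\theta^{\rho_j})$, and $V$ is followed by $1$ only when $V''$ is empty. For $\sT$ and $\sS_{M_j}$, use \eqref{eq:TS} and, for $\sS_{M_j}$, $\varepsilon_j>0$. The number of ones minus the number of zeros in $V''$ is at most $2$, and at most $1$ when $V''$ is followed by $1$. In each case \eqref{eq:depth} follows.

\emph{Step 4: exits.}
An \emph{exit} is a word $W=\psi_{j_0}(V0)$ such that $V1$ is a prefix of $\bs_{j_0}$. Its \emph{level} is the largest $j$ such that $W=\psi_j(V0)$ for some prefix $V1$ of $\bs_j$. We claim that an exit of level $j$ satisfies
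\begin{equation}\label{eq:exit}
E(\pi^*,W)\le-\theta^{\rho_j}/4 .
\end{equation}
Maximality of $j$ excludes $\chi_j=\sL$, and leaves the following cases.
\begin{itemize}
\item $\chi_j=\sR$ and $V=\chi_j(V')$, where $V'$ is empty or ends in $0$. By \eqref{eq:depth}, $D_{j+1}(V')\le b_{j+1}+O(\eta_j)$. So the weight is at most $b_j-c_j+O(\eta_j)=J_j-c_{j+1}+O(\eta_j)\le J_j+O(\eta_j)$.
\item $\chi_j$ is $\sT$ or $\sS_{M_j}$, and $V=\chi_j(V')$. The weight is at most $-c_j+O(\theta^{\rho_j})$, and $c_j/\theta^{\rho_j}$ is large.
\item $\chi_j=\sS_{M_j}$ and $V0=\chi_j(V')10$. The weight is at most $\lambda_{j+1}-\varepsilon_j+O(\eta_j)$, and \eqref{eq:res} applies.
\item $\chi_j=\sS_{M_j}$ and $V0=\chi_j(V')1(10)^i0$, where $i\ge2$ and $V'$ is followed by $1$. The weight is at most $c_{j+1}+(-c_{j+1}-(i-1)\varepsilon_j)+O(\eta_j)$.
\end{itemize}
This proves \eqref{eq:exit}.

Now let $W_1,\dots,W_k$ be exits, of levels $j_1,\dots,j_k$. Let $t_i'$ be the length of the common suffix of $\pi^*W_1\cdots W_{i-1}$ and $\pi^*$. Then $t_1'=\infty$ and $t'_{i+1}\ge\min\{t_i'+1,\,r_{j_i}+m\}$. Both $n_j$ and $r_j$ are non-decreasing in $j$. So by \eqref{eq:context}, the total error made in replacing each past by $\pi^*$ is at most a constant times
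\[
\sum_{l<i}\theta^{n_{j_i}+r_{j_l}+m+i-l-1}=O(\theta^m)\sum_i\theta^{\rho_{j_i}} .
\]
Since $m$ is large, \eqref{eq:exit} gives $E(\pi^*,W_1\cdots W_k)\le0$.

\emph{Step 5: conclusion.}
By recognizability there is an integer $R$ with the following property. Any word of $S_\beta$ whose subwords of length $R$ all occur in $K$ becomes, after deleting a bounded prefix and suffix, a word $\psi_{j_0}(V)$ in which no suffix of $V$ exceeds the prefix of $\bs_{j_0}$ of the same length. Here we use that $\psi_{j_0}$ is increasing. Such a word is a concatenation of exits, followed by the image of a prefix of $\bs_{j_0}$. By Steps 3 and 4, the Birkhoff sum of $F$ along it is bounded above, uniformly in $V$ and $g$.

Let $B$ be the set of points whose first $R$ symbols do not form a word of $K$. For a large constant $C$, independent of $g$, all Birkhoff sums of $F-C\ind_B$ on $S_\beta$ are then uniformly bounded above. This function has $\mu$-integral zero, so $\mu$ is maximizing for it. Since $g$ ranges over a ball, and $\mu$ is not periodic, TPO fails.
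\end{proof}

\section{Sub-actions and pseudo-cycles}\label{sec:sub}

In this section and the next two we fix $\theta\in\Theta(\beta)$. Constants may depend on $\beta$ and $\theta$. We need the following results of Huang, Jenkinson, Xu \& Zhang.

\begin{thm}[{\cite[\S\S1.5, 1.6, Lems.~8.1, 8.5]{HJXZ}}]\label{thm:input}
If $\theta\in\Theta(\beta)$, then $\ba=d_\beta(1)$, the subshift $K$ is infinite, minimal and uniquely ergodic, and $\log p(n)=O(\sqrt{n\log n})$. There are a Lipschitz function $f$ and $\delta>0$ such that the invariant measure $\mu$ of $K$ is maximizing for every $F$ with $|F-f|\le2\delta$.

If also $\int F\,d\mu=0$, then there is a bounded Borel function $u_F$ on $S_\beta$ such that $F\le u_F\circ\sigma-u_F$, with equality $\mu$-almost everywhere, and
\begin{equation}\label{eq:mono}
u_F(y)\le u_F(x)+Cd_\theta(x,y)\qquad\text{whenever }x\le y .
\end{equation}
The constant $C$ does not depend on $F$.
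\end{thm}

Normalise $f$ so that $\int f\,d\mu=0$, and put $u=u_f$. For a word $V$ let
\[
\|V\|:=\sup_{|g|\le1}\Bigl(g[V]-|V|\int g\,d\mu\Bigr).
\]
If $|F-f|\le\delta$ and $\int F\,d\mu=0$, then $\mu$ maximizes $F+\delta g$ whenever $|g|\le1$. Hence
\begin{equation}\label{eq:robust}
F[V]\le-\delta\|V\|\qquad\text{if }V^\infty\in S_\beta .
\end{equation}
On $K$ we use the metric $\Delta(x,y):=d_\theta(x,y)+|u(x)-u(y)|$.

\begin{lem}\label{lem:cob}
On $K$, the function $u_F$ is continuous and $F=u_F\circ\sigma-u_F$. Every Lipschitz $g$ satisfies $g-\int g\,d\mu=D_g\circ\sigma-D_g$ on $K$, for a function $D_g$ with $|D_g(x)-D_g(y)|\le C|g|\Delta(x,y)$.
\end{lem}

\begin{proof}
The Birkhoff sums of $F$ are bounded almost everywhere, and hence everywhere on $K$. By the Gottschalk--Hedlund theorem, in the form valid for minimal continuous maps \cite{Bro}, we have $F=D\circ\sigma-D$ on $K$ with $D$ continuous. By ergodicity we may assume that $u_F=D$ almost everywhere.

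Choose two nearby points at which $u_F=D$, with a non-empty open subset $O$ of $K$ between them. By \eqref{eq:mono}, $|u_F-D|$ is as small as we like on $O$. The function $u_F-D$ is non-decreasing along orbits in $K$, and every point has both an image and a preimage in $O$. So $u_F=D$ on $K$.

For $g$ with $|g|\le1$ and integral zero, $u_{f\pm\delta g}$ equals $u\pm\delta D_g$ on $K$ up to a constant. Applying \eqref{eq:mono} to both functions gives the estimate.
\end{proof}

The \emph{Rauzy graph} $\Gamma_k$ has the words of $K$ of length $k$ as vertices, and those of length $k+1$ as edges. A point \emph{is at} the vertex, and \emph{uses} the edge, with which it begins. The \emph{root} is the vertex of $\ba$. We can cover $K$ by $O(p(k)\theta^{-k})$ \emph{$k$-cells}, each contained in one vertex, on which $u$ varies by at most $\theta^k$.

A \emph{pseudo-cycle} is a cyclic sequence $(z_i)_{i\in\mathbb Z/q}$ in $K$. Its \emph{error} is $\sum_i\Delta(\sigma z_i,z_{i+1})$, and it \emph{spells} the cyclic word $V$ formed by the first letters of the $z_i$. By Lemma \ref{lem:cob}, $\|V\|$ is at most a constant times the error. The pseudo-cycle traces a closed path in $\Gamma_k$ if $\sigma z_i$ and $z_{i+1}$ are always at the same vertex. Since $K$ has no periodic point, the shortest closed path in $\Gamma_k$ has length tending to infinity with $k$.

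The \emph{excess} of $x\in K$ at level $k$ is
\[
e(x):=u(x)-\inf\{u(y):y\in S_\beta,\ y_{[0,k)}=x_{[0,k)}\}\ge0 .
\]
At the root, $e(x)=u(x)-u(\ba)+O(\theta^k)$.

\begin{lem}\label{lem:excess}
Let $x\in K$.
\begin{enumerate}
\item[(i)] If $x$ is not at the root, then $e(\sigma x)\le e(x)+C\theta^k$.
\item[(ii)] If $y\in K$ is at the same vertex and uses a higher edge, then $e(\sigma x)\le u(x)-u(y)+C\theta^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y'\in S_\beta$ be at the vertex of $\sigma x$, and put $z=x_0y'$. In both cases $z<\ba$, so $z\in S_\beta$ and $u(y')\ge u(z)+f(x)-C\theta^k$. In (i) we have $u(z)\ge u(x)-e(x)$. In (ii) we have $z<y$, so $u(z)\ge u(y)-C\theta^k$.
\end{proof}

We also need a fact about directed graphs.

\begin{lem}\label{lem:simple}
Suppose that the vertices visited by a path after its initial vertex are pairwise distinct. Then no other path from the same initial vertex uses each edge the same number of times.
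\end{lem}

\begin{proof}
Only the initial vertex can have two outgoing edges on the path. A path which starts with the second of these is then forced to the final vertex, where it stops without having used the first.
\end{proof}

The proof of Theorem \ref{thm:E} depends on whether the following holds:
\begin{enumerate}
\item[(P)] for arbitrarily large $\ell$, some pseudo-cycle has length at most $\exp(\ell^{1/3})$ and error at most $\theta^\ell$.
\end{enumerate}

\section{Two-word structure in the absence of precise cycles}\label{sec:A}

In this section we prove Theorem \ref{thm:E} when (P) fails. In that case there is $c>0$ such that
\begin{equation}\label{eq:dioph}
\text{every pseudo-cycle of length $q$ has error at least }c\,\theta^{\log^3q}.
\end{equation}

\begin{lem}\label{lem:count}
We have $\log p(n)=O(\log^3n)$. The return times to the prefix of $\ba$ of length $n$ are at most $\exp(O(\log^9n))$.
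\end{lem}

\begin{proof}
Let $n$ be large, and work in $\Gamma_k$ with $k=\lceil2\log^3n\rceil$. Call an excess small if it is at most $n^2\theta^k$. By \eqref{eq:dioph}, an orbit segment of length at most $n$ cannot be at the same vertex twice with small excess. A \emph{top time} is a time at which it is at the root with small excess.

Consider two segments of equal length, at most $n$, without interior top times. Suppose that they begin in the same $2k$-cell, and end in the same $2k$-cell. By Lemma \ref{lem:cob} they use each edge equally often. If they differ, then by Lemma \ref{lem:excess} the lower one has small excess from the first difference onwards. So it repeats no vertex after that time, contradicting Lemma \ref{lem:simple}. Thus a word of length $n$ is determined by at most one top time and three $2k$-cells, which gives the first bound.

Now consider an orbit segment of length $t$ which avoids the root of $\Gamma_n$. Some vertex is visited at least $t/p(n)$ times. The word read between consecutive visits defines a periodic point of $S_\beta$, so $u$ increases by at most $C\theta^n$ between them. At least half of the intervals between visits have length $O(p(n))$. Over each of these, \eqref{eq:dioph} shows that $u$ decreases by at least $\theta^{O(\log^9n)}$. As $u$ is bounded, the second bound follows.
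\end{proof}

Let $B$ be a prefix of $\ba$ of large length $n$. A \emph{return word} to $B$ is a word read between consecutive occurrences of $B$ in $K$. List them as $R_1,\dots,R_d$, with $R_1B<\dots<R_dB$. Then $\ba=\psi(\ba')$, where $\psi(i)=R_i$, and the orbit closure $K'$ of $\ba'$ is minimal. The return words to the longer prefix $R_dB$ are the images of the return words to the letter $d$ in $K'$.

\begin{lem}\label{lem:coin}
If $n$ is large, the letter-count vectors in $\mathbb Z^d$ of the return words to $d$ are linearly independent.
\end{lem}

\begin{proof}
Put $H(x)=u(\psi x)-u(\ba)$ on $K'$. All inequalities below hold up to $O(\theta^n)$, and $H\ge0$. For $x$ beginning with a word $V$, the drop $\tau(V):=H(x)-H(\sigma^{|V|}x)$ depends only on $V$, to the same accuracy. By Lemma \ref{lem:count} and \eqref{eq:dioph}, if $V$ is a non-empty subword of a return word to $d$, then $|\tau(V)|\ge\gamma$. Here $\log(1/\gamma)$ is at most a power of $\log n$, so $\gamma$ is far larger than $\theta^n$.

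Suppose that $y\in K'$ begins with $Vi'$, that $i<i'$, and that $Vi$ occurs in $K'$. Then $\psi(Vi)\ba$ lies in $S_\beta$. Indeed, its shifts up to its first difference from $\psi(y)$ are smaller than those of $\psi(y)$, and later shifts starting inside $R_i$ do not begin with $B$. So \eqref{eq:mono} and the sub-action inequality give
\begin{equation}\label{eq:coin}
H(y)\le\tau(Vi).
\end{equation}
In particular $\tau(Vi)\ge\gamma$ whenever $Vi$ is a subword of a return word to $d$.

Taking $V$ empty, we see that a point beginning with $i<d$ has $H\ge\tau(i)\ge\gamma$, and that a point beginning with a larger letter has $H\le\tau(i)$. Hence $\tau(i)\ge\tau(d-1)$ for $i<d$. Moreover, between consecutive occurrences of $d$ the letters are non-decreasing. Indeed, after a letter $i'$ with $i<i'<d$ we have $H\le\tau(i)-\gamma$, and $H$ keeps decreasing until the next $d$.

Let $W$ be the return word to $d$ which is a prefix of $\ba'$, and let $W'$ be another one. Let $Vi$ be the shortest prefix of $W'd$ which is not a prefix of $Wd$. Then $\tau(Vi)\ge\gamma$, while points beginning with $d$ have $H\le\tau(d-1)$. So after $Vi$ we have $H\le\tau(d-1)-\gamma$, and the next letter must be $d$. Thus $W'=Vi$.

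By monotonicity, $V$ consists of the initial $d$ and all the letters of $W$ which are at most $i$. So $i$ determines $W'$. The difference of the count vectors of $W'$ and $W$ has its first non-zero entry in position $i$, and has last entry zero. The last entry for $W$ is $1$. Independence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E} when (P) fails]
Iterate the replacement of $B$ by $R_dB$. By Lemma \ref{lem:coin} the number $d\ge2$ of return words is eventually constant. Fix $B$ at such a stage. The return words at every later stage then have count vectors forming a basis of $\mathbb Q^d$. Let $g_i=\ind_{[R_iB]}$, with integral $\alpha_i$, and suppose that $d\ge3$.

If $1,\alpha_1,\alpha_2$ are rationally independent, then $(D_{g_1},D_{g_2})\bmod1$ maps $K$ onto the two-dimensional torus, because it semiconjugates $\sigma$ to a minimal rotation. However, the cover by $k$-cells shows that its image has area $O(p(k)\theta^k)$, which tends to zero.

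So some non-trivial integer combination $g=t_0+t_1g_1+t_2g_2$ has integral zero. Up to a constant, $D_g$ is then integer-valued, and so it is locally constant. Hence $g$ sums to zero along all return words of a sufficiently late stage, and therefore along $R_1,\dots,R_d$. Using $R_3$ gives $t_0=0$, and then $t_1=t_2=0$, a contradiction.

Thus $d=2$. The two return words of a late stage, with prefix length $n$, form a pair which generates $K$. It has $\rho\ge n$, $\log N=O(\log^9n)$ and $m\to\infty$. One of the fixed words $R_iB$ has different frequencies in $X^\infty$ and $Y^\infty$. So the pair is $A$-separated for large $n$.
\end{proof}

\section{Two-word structure in the presence of precise cycles}\label{sec:B}

In this section we prove Theorem \ref{thm:E} when (P) holds.

\subsection{A shortest precise cycle}
Let $\ell$ be large, and let $P_0$ be a pseudo-cycle as in (P), of length $q_0$. Put
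\[
w=\lceil\ell^{9/20}\rceil,\qquad\epsilon(q)=\theta^{\ell^{4/5}+10w\log_2q}.
\]
Let $P=(z_i)_{i\in\mathbb Z/q}$ be a shortest pseudo-cycle whose error is at most $\epsilon$ of its length. Since $P_0$ is a candidate, $q\le q_0$. Let $j$ be the least integer with $\theta^j\le\epsilon(q/2)$. Then $j\sim\ell^{4/5}$, the error of $P$ is at most $\theta^{j+9w}$, and
\begin{equation}\label{eq:sep}
\Delta(z_i,z_{i'})>\theta^j/2\qquad(i\ne i').
\end{equation}
Otherwise, cutting $P$ at $i$ and $i'$ would give a candidate of length at most $q/2$. Let $o$ be the index of the largest $z_i$.

A quantity is \emph{$k$-small} if its modulus is at most $\theta^{k-o(w)}$ as $\ell\to\infty$. The numbers $q$, $q_0$ and $p(j+9w)$ are all $\theta^{-o(w)}$, by Theorem \ref{thm:input}. So errors may be accumulated over that many steps without losing smallness. When working in $\Gamma_k$ we just say \emph{small}, and write $\approx$ for equality up to a small quantity. A \emph{top point} is a point at the root with small excess. A path \emph{follows $P$ from $i$} if it uses the edges of $z_i,z_{i+1},\ldots$ in turn.

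\begin{lem}\label{lem:P}
Let $j+w\le k\le j+3w$, and work in $\Gamma_k$.
\begin{enumerate}
\item[(i)] If $z_i<z_{i'}$ are at the same vertex, then $u(z_i)-u(z_{i'})\ge\theta^j/3$. Within $q$ steps their successors use different edges, in the same order.
\item[(ii)] If an orbit or pseudo-cycle of small error starts at a top point, and follows $P$ from $i$ for $q$ steps, then $i=o$.
\item[(iii)] The edge counts of $P$ have no common factor.
\item[(iv)] Let an integer vector indexed by the edges have sum $t$, with $|t|\le\theta^{-\ell/2}$. If each entry is within $\theta^{w/3}$ of $t$ times the measure of that edge, then the vector is an integer multiple of the vector of edge counts of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The inequality follows from \eqref{eq:mono} and \eqref{eq:sep}. The difference in $u$ is nearly preserved while the edges agree. It cannot remain positive for a whole period, since its sum over a period is zero.

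(ii) Otherwise, by (i), on reaching the index $o$ we would be at the root with $u\le u(\ba)-\theta^j/4$, contradicting \eqref{eq:mono}.

(iii) Suppose that $t\ge2$ divides all the counts. At each vertex, divide the ordered points of $P$ into consecutive groups of size $t$. Each group uses a single edge. Taking successors gives a second partition into groups of size $t$, and the sum of the $u$-diameters of the groups changes by a small amount.

Any partition into groups of size $t$ spans every gap which the consecutive partition spans, and any other such partition spans a further gap. By (i), the two partitions therefore coincide. So the points of a group never separate, contradicting (i).

(iv) Subtract $t/q_0$ times the count vector of $P_0$. The result has entries in $q_0^{-1}\mathbb Z$, of modulus at most $\theta^{w/3}+C\theta^{\ell/2-k}<1/q_0$, so it is zero. This applies in particular to the counts of $P$. Now use (iii).
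\end{proof}

We say that a pseudo-cycle is a \emph{power of $P$} if it spells a power of the cyclic word spelled by $P$. Suppose that $z_s$ and $z_{s'}$ are at the same vertex. A \emph{route} for $\{s,s'\}$ is a path which follows $P$, except that on arriving at either of the indices $s,s'$ it may continue from either.

\begin{lem}\label{lem:strips}
Let $k\in\{j+w,j+2w\}$. Let $Q$ be a pseudo-cycle of small error which traces a closed path in $\Gamma_k$ with the same edge frequencies as $P$, and which is not a power of $P$. Then there are $\gamma\ge\theta^j/4$, indices $s,s'$, and points $h_i,l_i\in K$ using the edge of $z_i$, with the following properties.
\begin{enumerate}
\item[(i)] We have $u(h_i)\approx u(\ba)+u(z_i)-u(z_o)$ and $u(l_i)\approx u(h_i)+\gamma$, and $h_o$ is a top point.
\item[(ii)] If $z_i<z_{i'}$ are at the same vertex, then $u(z_i)-u(z_{i'})\ge\gamma$ up to a small error.
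\item[(iii)] The points $z_s<z_{s'}$ are at the same vertex, they use different edges, and $u(h_s)\approx u(l_{s'})$.
\item[(iv)] The point $h_i$ has small excess exactly when $i$ lies in the cyclic interval $(s,o]$.
\item[(v)] $Q$ follows a route for $\{s,s'\}$. Read from a top point of $Q$, it follows a route from $o$.
\end{enumerate}
\end{lem}

\begin{proof}
Repeat $Q$ and $P$ until they have equal length, so that they use each edge equally often. At each vertex, list the points of each in increasing order, and call points of equal rank \emph{partners}. Partners use the same edge. The \emph{displacement} of partners $(x,z)$, with $x$ in $Q$, is $u(x)-u(z)$. Taking the successors of partners gives a second bijection at each vertex, and changes displacements by small amounts.

Let $(x,z)$ be partners of rank $t$. By counting, the second bijection pairs some $x'$ of rank at most $t$ with some $z'$ of rank at least $t$. The predecessors of $x'$ and $z'$ are partners. Up to a small error, their displacement is at least that of $(x,z)$. By Lemma \ref{lem:P}(i) it is larger by $\theta^j/4$ unless $z'=z$.

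Start from the maximal displacement and go back $q$ steps. We find that every $z_i$ has a partner $l_i$ whose displacement is maximal up to a small error. In the same way it has a partner $h_i$ of nearly minimal displacement. Let $\gamma$ be the maximal displacement minus the minimal one. If $z_i<z_{i'}$ are at the same vertex then $h_i\le l_{i'}$, which gives (ii).

Let \emph{strip $i$} consist of the points at the vertex of $z_i$ whose $u$-value lies between $u(h_i)$ and $u(l_i)$, up to a small error. Two strips \emph{touch} if approximate equality holds in (ii). As $Q$ is not a power of $P$, some point with partner $z_i$ is followed by a point with partner $z_{i'}$, where $i'\ne i+1$. The latter point lies in strips $i+1$ and $i'$, so these touch, and $\gamma\ge\theta^j/4$. Touching strips continue to touch while their edges agree. By Lemma \ref{lem:P}(i), they lead to indices $s,s'$ as in (iii).

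By Lemma \ref{lem:excess}(ii), $h_{s+1}$ has small excess, whereas the excess of $h_s$ is at least $\gamma/2$. By Lemma \ref{lem:excess}(i), small excess persists along the $h_i$ until the root is reached. A top point can only lie in strip $o$, by Lemma \ref{lem:P}(i). So from any $h_i$ of small excess we reach $o$ before reaching $s$. This proves (i) and (iv). In particular $s$ is unique, and then so is $s'$.

Finally, a point of $Q$ whose partner has just changed index lies at the common end of two touching strips. It stays there, up to a small error, while both strips use the same edges, that is, until they reach $s$ and $s'$. So each change of index can be postponed until then. This proves (v).
\end{proof}

Call a pseudo-cycle \emph{exceptional} if its error is at most $\theta^{j+5w/2}$, it has the same edge frequencies as $P$ in $\Gamma_{j+2w}$, and it is not a power of $P$. The next two propositions complete the proof of Theorem \ref{thm:E}.

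\subsection{The case of an exceptional cycle}

\begin{prop}\label{prop:exc}
If $\ell$ is large and an exceptional pseudo-cycle exists, then some $A$-separated pair generates $K$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:strips} with $k=j+2w$. Let $X$ be the word spelled by $P$ from $s'$ to $s$, and $Y$ the word spelled from $s$ to $s'$. These are closed paths at one vertex $v$ of $\Gamma_k$, so $\rho\ge k$ and $m$ is large. Also $N=q$, $f[X]\approx\gamma$ and $f[Y]\approx-\gamma$. If $X^\infty$ and $Y^\infty$ had the same frequencies of words of length $j+w$, then $f[X]/|X|-f[Y]/|Y|$ would be $O(\theta^{j+w})$, which is false. So the pair is $A$-separated. It remains to show that the orbit of $h_s$ follows a route.

\emph{Step 1: short pseudo-cycles follow routes.}
Let $Q'$ be a pseudo-cycle of small error and length $\theta^{-o(w)}$, tracing a closed path in $\Gamma_k$. We claim that $Q'$ follows a route for $\{s,s'\}$, and that when read from $h_o$, if it contains this point, it follows a route from $o$.

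If $Q'$ is a power of $P$, use Lemma \ref{lem:P}(ii). Otherwise, by Lemma \ref{lem:P}(iv), we can apply Lemma \ref{lem:strips} to $Q'$ in $\Gamma_{k-w}$. Call the resulting data $\gamma',t,t',h_i'$. In the rest of this step, errors are $(k-w)$-small, and $u(h_i')\approx u(h_i)$.

The points $\sigma^wh_s$ and $\sigma^wl_{s'}$ are at one vertex of $\Gamma_{k-w}$, they use different edges, and their $u$-values nearly agree. So $h'_{s+w+1}$ has small excess, while $h'_{s+w}$ does not. Thus $t=s+w$. Lemma \ref{lem:strips}(ii), applied to $s+w$ and $s'+w$, gives $\gamma'\le\gamma$ up to a small error. The point $l_{t'}$ uses a higher edge than $h_t'$, so Lemma \ref{lem:excess}(ii) gives $u(l_{t'})\le u(h_t')$ up to a small error. This says that $\gamma\le\gamma'$ up to a small error. Hence $\gamma'\approx\gamma$, and $t'=s'+w$ by Lemma \ref{lem:P}(i).

The points $z_s$ and $z_{s'}$ share their first $k$ symbols. So routes for $\{s+w,s'+w\}$ spell the same words as routes for $\{s,s'\}$. This remains true for routes from $o$ which begin with the first $k$ symbols of $z_o$. The claim follows.

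Since $Q'$ has small error, it uses $X$ and $Y$ equally often. So it passes through every index, and in particular through the root.

\emph{Step 2: the orbit stays in the strips.}
Put $H=u(h_s)$, and let $\zeta$ be a small bound for the errors in the following three statements. A point using the edge of $z_s$ has $u\ge H$, by \eqref{eq:mono}. A point using the edge of $z_{s'}$ has $u\le H$, by Lemma \ref{lem:excess}(ii). Following $X$ or $Y$ changes $u$ by $\gamma$ or $-\gamma$ respectively.

So as long as the orbit of $h_s$ follows a route, its $u$-value at each visit to the indices $s,s'$ lies in $[H-\gamma-2\zeta,H+\gamma+2\zeta]$. Consequently the orbit always lies in the strip of its current index.

\emph{Step 3: the orbit never leaves the routes.}
Suppose that it first does so at a point $x$ in strip $i$. We show that $u(x)\approx u(h_i)$ or $u(x)\approx u(l_i)$, and that $\sigma x$ has small excess.

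If $x$ uses a lower edge than $z_i$, then $x<l_i$. So $u(x)\approx u(l_i)$, and Lemma \ref{lem:excess}(ii) applies. If $x$ uses a higher edge, then $u(x)\approx u(h_i)$, and $h_{i+1}$ has small excess. So $i\in[s,o)$. If $i\ne s$, then $x$ has small excess and is not at the root, and Lemma \ref{lem:excess}(i) applies. If $i=s$, then $x$ is also in strip $s'$, with $u(x)\approx u(l_{s'})$. Its edge differs from that of $z_{s'}$, and is not higher, as that would give $u(x)\approx u(h_{s'})$. So the first case applies, with $s'$ in place of $i$.

The orbit of $\sigma x$ keeps a small excess until it reaches the root. It cannot repeat a vertex before then, by the last sentence of Step 1. So it reaches a top point within $p(k)$ steps.

Now form a pseudo-cycle as follows. Start at $h_o$ and run along the points $h$. If $u(x)\approx u(l_i)$, cross from $h_s$ to $l_{s'}$ and continue along the points $l$. At the index $i$, jump to $x$, follow its orbit to the top point, and jump back to $h_o$. This pseudo-cycle has small error, but does not follow a route from $o$. This contradicts Step 1.
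\end{proof}

\subsection{The remaining case}

\begin{prop}\label{prop:noexc}
If $\ell$ is large and no pseudo-cycle is exceptional, then some $A$-separated pair generates $K$.
\end{prop}

\begin{proof}
Work in $\Gamma_k$ with $k=j+3w$, and let $Y$ be the word spelled by $P$ from the index $0$. Since $P_0$ is not exceptional, it is a power of $P$, so $\|Y\|=O(\theta^\ell)$. Choose an integer $\ell_*\ge\ell-O(1)$ with $\|Y\|\asymp\theta^{\ell_*}$. Lemma \ref{lem:P}(iv) also holds with $\ell_*$ in place of $\ell$, by the same proof with $P$ in place of $P_0$. Therefore:
\begin{enumerate}
\item[$(*)$] every pseudo-cycle of small error and length at most $\theta^{-\ell_*/2}$ is a power of $P$.
\end{enumerate}

Put $R=3\ell_*$ and $T=\lfloor\theta^{-\ell_*/3}\rfloor$. Every orbit segment of length $T/2$ visits some $k$-cell at least $R+3$ times, so by $(*)$ it contains $Y^{R+1}$. Let $\mathcal E$ be the set of points of $K$ which begin with $Y^R$ but not with $Y^{R+1}$. We shall prove that
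\begin{equation}\label{eq:unique}
\text{all points of $\mathcal E$ have the same first $T$ symbols.}
\end{equation}

Given this, there is a word $Z$, with $|Z|\le T$, such that all points of $\mathcal E$ begin with $Y^RZY^R$. So the words $Y^RZ$ and $Y$, suitably ordered, form a pair generating $K$. It has $\rho\ge Rq$, $\log N=O(\ell_*)$ and $m=q$, and $q$ is large. The word $Y$ is primitive by Lemma \ref{lem:P}(i). So some word of length $2q$ occurs in $(Y^RZ)^\infty$ but not in $Y^\infty$. Hence the pair is $A$-separated.

To prove \eqref{eq:unique}, let $x\in\mathcal E$. It follows $P$ until it uses a different edge, at a time $t(x)$. These times differ by less than $q$ as $x$ varies. We have
\[
u(\sigma^qx)-u(x)=f[Y]+O(\theta^{2\ell_*}).
\]
If $x>Y^\infty$, then every shift of $Y^\infty$ is less than a point of $K$, so $Y^\infty\in S_\beta$. If $x<Y^\infty$, then $\sigma^qx<x$, so $f[Y]\ge-O(\theta^{2\ell_*})$, and \eqref{eq:robust} gives $Y^\infty\notin S_\beta$. Thus all points of $\mathcal E$ lie on the same side of $Y^\infty$. For $x,x'\in\mathcal E$, the point $x'$ is closer to $Y^\infty$ in the lexicographic order than $\sigma^qx$ is, and symmetrically. So \eqref{eq:mono} gives
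\begin{equation}\label{eq:close}
\Delta(x,x')=O(\theta^{\ell_*}).
\end{equation}

Apply Lemma \ref{lem:excess}(ii) to the positions of $x$ at times $t(x)-q$ and $t(x)$. If $Y^\infty\in S_\beta$, then the orbit has small excess at time $t(x)-q+1$. Otherwise it has small excess at time $t(x)+1$.

If $P$ passes through the root, we also have:
\begin{enumerate}
\item[$(**)$] if two top points separate before time $2T$, then the lower one follows $P$ from $o$, for at least $q$ steps and beyond the separation.
\end{enumerate}
Indeed, after separating it has small excess. By $(*)$ it repeats no vertex before the root, so it reaches a top point within $p(k)$ steps. Now apply $(*)$ and Lemma \ref{lem:P}(ii).

\emph{Case 1: $Y^\infty\in S_\beta$, and $P$ passes through the root.}
Each $x\in\mathcal E$ passes through a top point at a time in $(t(x)-q,t(x)]$. It does so at the index $o$, by Lemma \ref{lem:P}(ii) applied one period earlier. From there it does not follow $P$ for $q$ steps. By $(**)$, all these top points agree for $2T$ steps. This gives \eqref{eq:unique}.

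\emph{Case 2: $Y^\infty\in S_\beta$, and $P$ avoids the root.}
The excess of $x$ is small throughout its last turn around $P$, and stays small until it reaches the root. In particular $P$ visits no vertex twice, by Lemma \ref{lem:P}(i). After leaving $P$, the orbit cannot return to a vertex of $P$, or repeat a vertex, before reaching the root. Otherwise we would obtain a pseudo-cycle contradicting $(*)$.

Any two top points agree for $2T$ steps. If not, the lower one has small excess after they separate. So it either reaches a top point, or goes around $P$ with small excess. In the latter event we can jump to the last turn of $x$, and follow $x$ to the root. In both events we obtain a pseudo-cycle through the root, contradicting $(*)$.

\emph{Case 3: $Y^\infty\notin S_\beta$.}
The largest shift of $Y^\infty$ starts at the index $o$ and exceeds $\ba$. So $P$ passes through the root. After time $t(x)$ the orbit has small excess, and by $(*)$ it repeats no vertex until it reaches the root. Again any two top points agree for $2T$ steps, since otherwise $(**)$ would give a point of $K$ above the largest shift of $Y^\infty$.

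\emph{Conclusion in Cases 2 and 3.}
Let $t_1(x)$ be the first time after $t(x)$ at which $x$ is at the root. It suffices to show that the path of $x$ up to time $t_1(x)$ does not depend on $x$.

Repeat the excess estimate in $\Gamma_{k+2w}$. At time $t_1(x)$ the orbit is at the root of this graph, since all top points agree with $\ba$ for $2T$ steps. It does not visit this root earlier during the estimate. In Case 2 this is clear. In Case 3, a window containing the symbol at which $x$ leaves $Y^\infty$ is smaller than the window $q$ places earlier, and the remaining windows avoid the root of $\Gamma_k$.

So the endpoints of the paths of $x,x'\in\mathcal E$ are at $(k+2w)$-small $\Delta$-distance. By \eqref{eq:close} and Lemmas \ref{lem:cob} and \ref{lem:P}(iv), their edge counts in $\Gamma_k$ differ by an integer multiple of those of $P$.

In Case 2 the two paths therefore use the same edges outside $P$. These edges form a simple path, so the two paths coincide.

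In Case 3, suppose that $t(x)\le t(x')$. Let $\omega$ and $\omega'$ be the parts of the two paths from time $t(x)$ onwards. In edge counts, $\omega=\omega'+cP$ for some integer $c$. The path $\omega$ enters the root exactly once, so $c\le0$. If $c=0$, then $\omega=\omega'$ by Lemma \ref{lem:simple}.

If $c<0$, give $x$ one extra turn around $P$, so that $x'$ leaves first, and compare the paths from time $t(x')$ onwards. The multiple is now $-c-1\ge0$, so it is zero by the same count. Lemma \ref{lem:simple} then says that the two paths coincide, although their first edges differ. This contradiction proves \eqref{eq:unique}.
\end{proof}

\section{Renormalization and resonance}\label{sec:ren}

In this section we prove Theorems \ref{thm:A} and \ref{thm:B}, and Corollary \ref{cor:C}.

Let a pair $\psi=(X,Y)$ generate $K$. Choose a minimal binary subshift $K'$ with $\psi(K')\subseteq K$. It is infinite, and $K$ consists of the shifts of $\psi(K')$. Let $\bs=\max K'$. Then $0\bs\in K'$, because $\bs$ has a preimage and $1\bs>\bs$.

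If all shifts of $z$ are at most $\bs$, then $\psi(z)\in S_\beta$. Indeed, a shift of $\psi(z)$ starting inside a block $X$ is at most the corresponding shift of $\psi(\bs)$. One starting inside a block $Y$ is at most the corresponding shift of $\psi(0\bs)$. Applying this to $0^iz$ shows that $\tilde\psi(z)\in S_\beta$ too. Similarly $\tilde\psi(K')\subseteq K$.

\begin{prop}\label{prop:step}
Let $\theta\in\Theta(\beta)$, and let $A$ be large. If $(X,Y)$ is $A$-separated, then one of the following holds:
\begin{enumerate}
\item[(i)] $\bs=\chi(\bs')$ for some $\chi\in\{\sL,\sR,\sT\}$ and some sequence $\bs'$ beginning with $1$;
\item[(ii)] $\bs$ begins with $1(10)^M11$, where $M\asymp\theta^{-\rho}\|Y\|\ge N^2$.
\end{enumerate}
The implied constants do not depend on the pair.
\end{prop}

\begin{proof}
If $11$ does not occur in $K'$, then (i) holds with $\sL$. If $00$ does not occur, it holds with $\sR$. So suppose that both occur.

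Let $F$ be any function with $|F-f|\le\delta$ and $\int F\,d\mu=0$. Put $b=F[X]$, $c=-F[Y]$ and $\varepsilon=-F[XY]$, so that $J=b-c+\varepsilon=O(\theta^\rho)$. By \eqref{eq:robust}, $c\ge\delta\|Y\|$ and $\varepsilon\ge\delta\|XY\|$. Let $\eta=\theta^{\rho+m}$. By Lemma \ref{lem:pair}(i), $\hat F(z)$ depends only on $z_0z_1$, up to $O(\eta)$.

For $x\in K'$ beginning with $1$, let $D(x)=u_F(\tilde\psi x)-u_F(\tilde\psi\bs)$. The following hold up to $O(\eta)$.
\begin{enumerate}
\item[(a)] Deleting a prefix $1$, $(10)^i$ or $100$ which is followed by $1$ changes $D$ by $b$, $-i\varepsilon$ or $-\varepsilon-c$ respectively.
\item[(b)] $D(x)\ge0$. If $x$ begins with $10^i$, where $i=2$ or $3$, then $D(x)\ge\varepsilon+(i-1)c$.
\item[(c)] $D(x)\le c$ if $0x\in K'$.
\item[(d)] $D(x)\le\varepsilon$ if $x$ begins with $11$, and $D(x)\le\varepsilon+c$ if $x$ begins with $101$.
\end{enumerate}
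Here (a) follows from Lemmas \ref{lem:cob} and \ref{lem:pair}(i). For (b), apply \eqref{eq:mono} to $x\le\bs$ and to $\sigma^ix\le0\bs$. For (c) and (d), apply \eqref{eq:mono} to $00\bs<0x$, to $10\bs<x$ and to $100\bs<x$ respectively. Then use the sub-action inequality along the prefix of the smaller point.

Every $x$ has a preimage, so $D(x)\le\max\{c,\varepsilon+b\}+O(\eta)=c+O(\theta^\rho)$. Since $100$ occurs, (b) gives $\varepsilon=O(\theta^\rho)$ and $b=c+O(\theta^\rho)$. Hence $\|X\|\le\|Y\|+O(\theta^\rho)$. On the other hand, separation gives a word $v$ with $|\Omega(\ind_{[v]})|\ge1$ and $|v|\le\rho-A\log N$. So $N(\|X\|+\|Y\|)\ge\theta^{|v|}$. For large $A$ it follows that
\[
b\asymp c\asymp\|Y\|\ge N^2\theta^\rho .
\]
Now (a), (b) and (d) exclude $111$, and (b) excludes $000$.

After a block $100$ we have $D=O(\theta^\rho)$, and further blocks $10$ do not increase $D$. By (b), the next block other than $10$ cannot be $100$. So every block $100$ is preceded by $1(10)^i$ for some $i\ge0$.

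Suppose that $i\ge1$ for some occurrence. Then (b) and (c) give $\varepsilon=O(\eta)$. Next (a), (b) and (d) give $b\ge c-O(\eta)$. Since $1101$ occurs, it is a prefix of $\bs$, and (d) applied to $\sigma\bs$ gives $b\le\varepsilon+c+O(\eta)$. Thus $J(F)=O(\eta)$ for every $F$. This is impossible for large $m$, because adding $\delta\theta^{\rho+1}\ind_{[v(\psi)]}$ to $f$ changes $J$ by $\delta\theta^{\rho+1}$.

So $00$ occurs only inside $1100$. If $1101$ does not occur, then (i) holds with $\sT$. Suppose that it does occur. As before, $b\le\varepsilon+c+O(\eta)$. An occurrence of $1100$ gives $b\ge c-O(\eta)$, by (a), (b) and (d). Hence $\varepsilon\le J\le2\varepsilon$ up to $O(\eta)$, for every $F$. The same perturbation shows that we can choose $F$ with $\varepsilon\asymp\theta^\rho$.

Finally, $\bs$ begins with $1(10)^M11$ for some $M$. By (a), (b) and (d), $0\le b-M\varepsilon\le\varepsilon$ up to $O(\eta)$. This gives (ii).
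\end{proof}

Alternative (ii) is the resonance mentioned earlier. It singles out one metric.

\begin{lem}\label{lem:two}
Let $\theta_1<\theta_2$ both lie in $\Theta(\beta)$. If $A$ is large, then alternative (i) holds for every $A$-separated pair generating $K$.
\end{lem}

\begin{proof}
The measure $\mu$ is the same for both metrics. Put
\[
\nu_i=\sum_{|v|=i}\bigl|\ind_{[v]}[Y]-|Y|\mu([v])\bigr|\le2N .
\]
Then $\|Y\|\asymp\sum_i\theta^i\nu_i$. For the upper bound, write $g$ as a telescoping sum of locally constant approximations. For the lower bound, test against $\sum_v\pm\theta^{|v|}\ind_{[v]}$.

If (i) fails, then $M\asymp\sum_i\theta^{i-\rho}\nu_i$ for both $\theta=\theta_1$ and $\theta=\theta_2$. Splitting the sum for $\theta_2$ at $i=\rho-t$ gives
\[
M\le C(\theta_1/\theta_2)^tM+C\theta_2^{-t}N .
\]
Fix $t$ with $C(\theta_1/\theta_2)^t\le\frac12$. Then $M=O(N)$, whereas $M$ is at least a constant times $N^2$. This is impossible for large $A$.
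\end{proof}

We can now prove the classification.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:suff} shows that (iii) implies (ii), and (ii) trivially implies (i).

Assume (i). By Theorem \ref{thm:E}, some $A$-separated pair $\psi$ generates $K$, with $A$ as large as Lemma \ref{lem:two} requires. So $\bs=\chi(\bs')$. The blocks of $\chi$ are locally determined and $\chi$ is increasing, so $\bs'$ is the largest point of a minimal subshift.

The pair $\psi\chi$ generates $K$, and it is again $A$-separated. For $\sL$ and $\sR$, the same word witnesses this, since $\rho$ and $N$ increase by the same amount. For $\sT$, use \eqref{eq:OmT} and the fact that $\rho$ increases by $N$. We can therefore iterate. Since $\bs$ is not eventually periodic, it is an LRT sequence.

The point $\ba=\max K$ is a shift of some $\psi(z)$, with $z\in K'$, starting inside the first block. By maximality, $z=\bs$ or $z=0\bs$. So either $\ba=\sigma^i\psi(\bs)$, or $\ba=V\psi(\bs)$ for a suffix $V$ of $Y$. Now $\psi(\bs)=\psi_j(\bs_j)$, every $Y_j$ ends with $Y$, and $n_j,r_j\to\infty$ by \eqref{eq:incr}. So for large $j$ the map $\sigma^i\circ\psi_j$, respectively $z\mapsto V\psi_j(z)$, is a morphism conjugate to $\psi_j$. It sends the LRT sequence $\bs_j$ to $\ba=d_\beta(1)$.
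\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Simple beta-numbers are dense \cite{Par}, so it suffices to approximate one, say $\beta_1$. We use the tuning construction of \cite[\S9.1]{HJXZ}. Let $X^\infty$ be the quasi-greedy expansion of $1$ in base $\beta_1$, with $X$ as short as possible. Let $Y$ be obtained from $X$ by lowering its last non-zero digit by one. Every proper suffix of $X$ or of $Y$ is smaller than the prefix of $X$ of the same length \cite[Lem.~9.2(i)]{HJXZ}.

Let $\psi=(X,Y)$. Let $\bs$ have a directive sequence which starts with $i$ copies of $\sR$ and then alternates as in Proposition \ref{prop:suff}(II). By Lemma \ref{lem:seq}, $\psi(\bs)$ exceeds all its proper shifts, so it is $d_\beta(1)$ for some $\beta$. It begins with $X^i$, so $\beta\to\beta_1$ as $i\to\infty$. By Proposition \ref{prop:suff}, $\theta\in\Theta(\beta)$.

If $\chi_j=\sS_{M_j}$, then $\chi_{j-1}=\sT$, so for large $j$ the pair $\psi_j$ is $A$-separated by \eqref{eq:OmT}. The sequence $\bs_j$ contains $1100$ and $1101$, so it is not an image under $\sL$, $\sR$ or $\sT$. By Lemma \ref{lem:two}, $\Theta(\beta)$ has no second element.
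\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The first assertion follows from Theorem \ref{thm:A} and the equivalence quoted before the corollary. Given $\beta_1>1$, fix $\theta\in(1/\beta_1,1)$. By Theorem \ref{thm:B} there are $\beta$ arbitrarily close to $\beta_1$ with $\Theta(\beta)=\{\theta\}$. For these, $\theta=\beta^{-\gamma}$ for exactly one $\gamma\in(0,1]$. They are not simple beta-numbers, so the conclusion holds for $T_\beta$ as well.
\end{proof}

\section{Complexity}\label{sec:comp}

In this section we count the words of $K$ when $d_\beta(1)=\psi(\bs)$ for an LRT sequence $\bs$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Use the notation of Section \ref{sec:suff}. Write a large $n$ as $\rho_j+1+t$, with $0\le t<\rho_{j+1}-\rho_j$. Replace $X_j$ and $Y_j$ by words of the same lengths in $N_j$ distinct new symbols, and let $p^\sharp$ be the complexity of the resulting image of $\bs_j$.

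A subword of $\tilde\psi_j(\bs_j)$ of length $n$ is determined by its starting block, its position in that block, and the blocks which start in the next $t$ places. So $p(n)\le p^\sharp(t+1)$. Also $p^\sharp(1)=N_j$.

A word in the new symbols has two right extensions only if it ends at the end of a block. Consider such words of length at most $\rho_{j+1}-\rho_j$.
\begin{itemize}
\item If $\chi_j=\sL$, then $1$ is always followed by $0$, so they are suffixes of the image of $0$.
\item If $\chi_j=\sR$, then $0$ is always followed by $1$, so they are suffixes of the image of $1$.
\item If $\chi_j=\sT$, then $11$ and $00$ have unique continuations, so they are suffixes of the images of $01$ and $10$.
\end{itemize}
So there are at most two such words of each length, and
\[
p(n)\le N_j+2t=2n+(N_j-2\rho_j)-2 .
\]
By \eqref{eq:incr}, $N_j-2\rho_j$ is non-increasing in $j$. This proves the first statement.

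Now let $\bs$ be the fixed point of $\sT$, and let $\psi$ be the identity. By Lemma \ref{lem:seq}, $\bs=d_\beta(1)$ for some $\beta$, and $\Theta(\beta)=(0,1)$ by Theorem \ref{thm:A}. Here $N_0=2$ and $\rho_0=0$, so the bound above gives $p(n)\le2n$ for all $n\ge1$.

Both $01$ and $10$ have two right extensions in $\bs$. Follow their images under $\tilde\psi_j$ by the common prefix of length $\rho_j$. This gives two words of length $N_j+\rho_j=\rho_{j+1}$, each with two right extensions, whose longest common suffix has length $\rho_j$. Hence $p(n+1)-p(n)\ge2$ for $\rho_j<n\le\rho_{j+1}$, and so for all $n\ge1$. As $p(1)=2$, we obtain $p(n)=2n$.
\end{proof}

\end{document}
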